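\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A primal proof of minimum intrinsic dimension scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stromme showed that the sampling error of the entropic optimal transport
value is controlled by a single covering number of the simpler marginal.
We prove this theorem directly from the definition of the value, without
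duality or potentials. The proof restricts the optimal coupling to a
sample and then repairs its other marginal. By the data processing
inequality, the repair does not increase the entropy term. The known
bounds for maps and densities follow quickly. A separate short argument
gives Stromme's fast rates for potentials, with smaller exponents and no
spectral theory.
\end{abstract}

\section{Introduction}

Optimal transport (OT) compares two probability measures $\mu,\nu$ on
$\R^d$ through the cheapest way of coupling them. Entropic OT also charges
for the dependence that the coupling creates. For a cost $c$ and a
parameter $\eps>0$, its value is
\begin{equation}\label{eq:def}
S_\eps(\mu,\nu):=\inf_{U\sim\mu,\;V\sim\nu}
\big\{\E[c(U,V)]+\eps I(U;V)\big\},
\end{equation}
where $I(U;V):=\KL{\pi}{\mu\otimes\nu}$ is the mutual information of a
pair with joint law $\pi$. Given independent iid samples
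$x_1,\dots,x_n\sim\mu$ and $y_1,\dots,y_n\sim\nu$, with empirical
measures $\hat\mu$ and $\hat\nu$, the usual estimator of this value is
$S_\eps(\hat\mu,\hat\nu)$.

\subsection{Minimum intrinsic dimension scaling}

The first error bounds for this estimator required a smooth cost and
depended on the ambient dimension~\cite{GCB,MNW}. Stromme removed both
restrictions. Let $\mathcal N(\mu,\delta)$ be the least number of closed
balls of radius $\delta$ that cover $\supp(\mu)$.

\begin{theorem}[{\cite[Theorem 2]{Str}}]\label{thm:stromme}
Suppose that, on the supports of $\mu$ and $\nu$, the cost satisfies
$|c|\le1$ and is $L$-Lipschitz in each variable. Put
$N:=\mathcal N(\mu,\eps/L)\land\mathcal N(\nu,\eps/L)$. Then, for a
numerical constant $C$,
$$
\E\big[|S_\eps(\hat\mu,\hat\nu)-S_\eps(\mu,\nu)|\big]
\le C(1+\eps)\sqrt{N/n}.
$$
\end{theorem}

This behavior is called minimum intrinsic dimension (MID) scaling.

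\subsection{A primal approach}

The statement of Theorem~\ref{thm:stromme} involves only the minimization
problem~\eqref{eq:def}. The proofs we know of all pass to its dual, where
they compare the population and empirical potentials. We therefore ask:
\begin{center}
\emph{Can MID scaling be proved by writing down a good coupling?}
\end{center}

\paragraph*{Contributions.}
It can. Sample one marginal at a time, and let $p$ be the density of the
optimal coupling $\pi$ with respect to $\mu\otimes\nu$. The random measure
$$
\gamma:=p\cdot(\hat\mu\otimes\nu)
$$
has first marginal $\hat\mu$ and mean $\pi$, so on average it costs no
more than $S_\eps(\mu,\nu)$. Its second marginal is within
$O(\sqrt{N/n})$ of $\nu$ in expected total variation. We correct that
marginal by occasionally resampling the second coordinate. This changes
the transport cost very little, and it cannot increase the mutual
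information.

The complete proof consists of sections~\ref{sec:prelim}
and~\ref{subsec:values}, and it quotes no result about optimal transport.
It gives Theorem~\ref{thm:stromme} with $17$ in place of $C(1+\eps)$.
The following parts of the original proof are no longer needed:
\begin{itemize}
\item strong duality and the existence of dual potentials;
\item the uniform and Lipschitz estimates for those potentials;
\item the analysis of the empirical dual objective, namely its gradient
inequality and its fluctuation, which includes a two-sample $U$-statistic;
\item the comparison of inverse ball masses with covering numbers.
\end{itemize}
We keep one central idea of~\cite{Str}, that the second moment of $p$ is
$O(N)$. Here it is proved by exchanging mass among four entries of a matrix.

We also give short proofs of the theorems of~\cite{Str} on maps,
densities, potentials and fast rates for the bias. These proofs do use
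potentials, and the proof for values does not depend on them.

\paragraph*{Organization of the paper.}
Section~\ref{sec:background} lists the assumption and the facts we quote,
and section~\ref{sec:results} states the results.
Section~\ref{sec:prelim} contains two lemmas about couplings. The slow
rates are proved in section~\ref{sec:slow} and the fast rates in
section~\ref{sec:fast}.

\paragraph*{Related work.}
The proof in~\cite{Str} refines the dual method of Rigollet and
Stromme~\cite{RS}, where the marginal errors of $p$ on the sample already
play the leading role. Han and Wiesel~\cite{HW} and Gonz\'alez-Sanz, Nutz
and Stromme~\cite{GNS} extend that method to other divergences. The latter
paper is the closest to ours. It bounds the variance by the Efron--Stein
inequality, following~\cite{dBL}, as we do. It bounds the bias through the
dual problem and the empirical potentials. Groppe and Hundrieser~\cite{GH}
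obtain related bounds from duality and empirical process theory.

Our tools all have precedents. Lemma~\ref{lem:repair} is an instance of the
shadow construction of Eckstein and Nutz~\cite{EN}, and
inequality~\eqref{eq:swap} is a weak form of cyclical
invariance~\cite{BGN}. Passing a random sample through a channel to
approximate its output law is known as soft covering~\cite{Wyn}.
Correcting a marginal afterwards is familiar from source coding~\cite{SLY}
and from the rounding of Sinkhorn iterates~\cite{AWR}. The reduction to one
sample appears in~\cite{MNW}. What we add is the observation that these
tools together yield MID scaling.

The fast rates in~\cite{Str,GNS} rest on spectral gaps for random
geometric graphs and on $\infty$-Wasserstein estimates. We use instead the
standard chaining of balls behind many Poincar\'e inequalities, together
with a symmetrized entropy identity of the kind used in~\cite{CCGT}.
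Sup-norm rates under other hypotheses are given in~\cite{Bel}.

\paragraph*{Notation.}
We write $P(f)$ for $\int f\,dP$, and $f\cdot P$ for the measure with
density $f$ with respect to $P$. For finitely supported measures,
$\|Q-Q'\|_1:=\sum_y|Q(\{y\})-Q'(\{y\})|$. The ball $B(y,r)$ is open, and
$\lesssim$ hides only numerical constants. Since $\eps$ is fixed, we write
$S$ for $S_\eps$.

\section{Assumptions and background}\label{sec:background}

\subsection{Assumption on the cost}

Let $\X:=\supp(\mu)$ and $\Y:=\supp(\nu)$. The following is in force
throughout.

\begin{assumption}
On $\X\times\Y$, the cost satisfies $|c|\le1$ and is $L$-Lipschitz in each
variable.
\end{assumption}

This is the assumption of~\cite{Str}. The bound $|c|\le1$ is imposed there
almost everywhere, and it extends to $\X\times\Y$ by continuity. We define
$N$ as in Theorem~\ref{thm:stromme} and suppose that it is finite. Below,
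$P$ denotes a probability measure on $\X$, and $Q,Q'$ denote probability
measures on $\Y$.

\subsection{Three textbook facts}

The proof for values uses the following facts; see~\cite{PW} for the first
two and~\cite[Corollary 3.2]{BLM} for the third.
\begin{enumerate}
\item \textbf{Data processing and convexity.} If $U$ and $V$ are
conditionally independent given $V'$, then $I(U;V)\le I(U;V')$. The
Kullback--Leibler divergence is nonnegative and jointly convex.
\item \textbf{Maximal coupling.} Finitely supported $Q,Q'$ have a coupling
$(V,V')$ with $\mathbb P[V\ne V']=\frac12\|Q-Q'\|_1$.
\item \textbf{Efron--Stein.} If a function of $k$ independent variables
changes by at most $t$ when any one variable is changed, then its variance
is at most $kt^2/4$.
\end{enumerate}

\subsection{Potentials}\label{subsec:potentials}

This subsection is not used in the proof for values.

For any $P,Q$, the optimal coupling has density $p=e^{(f(x)+g(y)-c)/\eps}$
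with respect to $P\otimes Q$, where $f$ and $g$ are bounded and satisfy
\begin{equation}\label{eq:schrodinger}
Q(p(x,\cdot))=1\quad\text{for all }x\in\X,\qquad
P(p(\cdot,y))=1\quad\text{for all }y\in\Y.
\end{equation}
These potentials are unique once we require $Q(g)=0$, and
$S(P,Q)=P(f)+Q(g)$. See~\cite{DMG}, or~\cite[Section 2.1]{GH}.

Solving the second equation for $g$ gives
$|g(y)-g(y')|\le 2\land L\|y-y'\|$. Hence $|g|\le2$, and the first equation
gives $|f|\le3$. It also follows that
\begin{equation}\label{eq:harnack}
p(x,y)\le e^{2L\|y-y'\|/\eps}\,p(x,y')
\qquad\text{for all }x\in\X,\ y,y'\in\Y.
\end{equation}
We write $f,g,p$ for these objects when $(P,Q)=(\mu,\nu)$, and
$\hat f,\hat g,\hat p$ when $(P,Q)=(\hat\mu,\hat\nu)$. The entropic maps are
$T(x):=\int y\,p(x,y)\,d\nu(y)$ and
$\hat T(x):=\int y\,\hat p(x,y)\,d\hat\nu(y)$.

\section{Main results}\label{sec:results}

\subsection{MID scaling for values}

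Let $\beta:=\E[S(\hat\mu,\hat\nu)]-S(\mu,\nu)$ denote the bias. Our main
result contains Theorem~\ref{thm:stromme}.

\begin{theorem}[Values]\label{thm:values}
For all $\eps>0$ and $n\ge1$,
$$
0\le\beta\le2e^2\sqrt{N/n}\qquad\text{and}\qquad
\Var\big(S(\hat\mu,\hat\nu)\big)\le2/n.
$$
In particular, $\E[|S(\hat\mu,\hat\nu)-S(\mu,\nu)|]\le17\sqrt{N/n}$.
\end{theorem}

\subsection{MID scaling for maps and densities}

The bound on $\beta$ yields the two results of~\cite[Section 3.2]{Str}.

\begin{theorem}[Maps and densities]\label{thm:maps}
We have
$$
\E\big[\|\hat p-p\|_{L^1(\hat\mu\otimes\hat\nu)}\big]
\lesssim(1+\eps^{-1/2})(N/n)^{1/4}.
$$
If $\Y$ has diameter at most $R$, then also
$$
\E\big[\|\hat T-T\|^2_{L^2(\hat\mu)}\big]
\lesssim R^2(1+\eps^{-1})\sqrt{N/n}.
$$
\end{theorem}

\subsection{Fast rates on connected supports}

\begin{theorem}[Potentials and bias]\label{thm:fast}
Suppose that $\Y$ is connected and that $\nu(B(y,\eps/L))\ge1/M$ for all
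$y\in\Y$. Then
\begin{align}
\E\big[\|\hat f-f\|^2_{L^2(\hat\mu)}+\|\hat g-g\|^2_{L^2(\hat\nu)}\big]
&\lesssim(1+\eps)^2M^5/n,\label{eq:fast_emp}\\
\E\big[\|\hat f-f\|^2_{L^2(\mu)}+\|\hat g-g\|^2_{L^2(\nu)}\big]
&\lesssim\eps^{-1}(1+\eps)^3M^6/n,\label{eq:fast_pop}\\
\beta&\lesssim(1+\eps)M^3/n.\label{eq:fast_bias}
\end{align}
\end{theorem}

In~\cite[Section 3.3]{Str}, $\nu$ has a positive Lipschitz density on a
compact connected submanifold of dimension $d_\nu$ without boundary. A
Euclidean ball contains the geodesic ball with the same center and radius,
so we may take $M=C_\nu(L/\eps)^{d_\nu}$ for $\eps\le L$. The three powers
of $L/\eps$ are then $5d_\nu$, $6d_\nu$ and $3d_\nu$, where~\cite{Str} has
$9d_\nu+4$, $13d_\nu+8$ and $9d_\nu+4$. Each of our prefactors is
$\lesssim\eps^2+\eps^{-2}$, the prefactor used there. So
Theorem~\ref{thm:fast} implies both theorems of that section. We do not
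revisit the two corollaries derived there.

\section{Preliminary results}\label{sec:prelim}

\subsection{Repairing a marginal}

\begin{lemma}\label{lem:repair}
For any coupling $(V,V')$ of $Q$ and $Q'$,
$$
|S(P,Q)-S(P,Q')|\le\E\big[2\land L\|V-V'\|\big].
$$
In particular, $|S(P,Q)-S(P,Q')|\le\|Q-Q'\|_1$ for finitely supported
$Q,Q'$. The same bounds hold in the first argument of $S$.
\end{lemma}

\begin{proof}
Given a coupling $(U,V')$ of $P$ and $Q'$, draw $V$ from its conditional
law given $V'$, without reference to $U$. Then $(U,V)$ couples $P$ and $Q$,
and
$$
I(U;V)\le I(U;V'),\qquad c(U,V)\le c(U,V')+\big(2\land L\|V-V'\|\big).
$$
Take the infimum over $(U,V')$, and then exchange the roles of $Q$ and
$Q'$. A maximal coupling gives the second bound.
\end{proof}

\subsection{Exchanging mass}

When $P$ and $Q$ are finitely supported, their couplings form a compact set
of matrices, so an optimal one exists.

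\begin{lemma}\label{lem:swap}
Let $P,Q$ be finitely supported, and let $\pi=p\cdot(P\otimes Q)$ be an
optimal coupling. Then $(P\otimes Q)(p^2)\le e^4N$.
\end{lemma}

\begin{proof}
By symmetry, assume that $N=\mathcal N(\nu,\eps/L)$. Split the atoms of $Q$
into at most $N$ cells of diameter at most $2\eps/L$. We claim that, for
atoms $x,x'$ of $P$ and for $y,y'$ in the same cell $A$,
\begin{equation}\label{eq:swap}
p(x,y)\,p(x',y')\le e^4\,p(x,y')\,p(x',y).
\end{equation}
If this fails, then $x\ne x'$, $y\ne y'$, and the left side is positive.
Move mass $t$ from $(x,y)$ to $(x,y')$, and from $(x',y')$ to $(x',y)$.
The marginals do not change. As $t\downarrow0$, the derivative of the
objective tends to
$$
\underbrace{c(x,y')-c(x,y)+c(x',y)-c(x',y')}_{\le\,4\eps}
+\eps\log\frac{p(x,y')\,p(x',y)}{p(x,y)\,p(x',y')}\in[-\infty,0),
$$
which contradicts optimality.

Integrating~\eqref{eq:swap} over $x'$ against $P$, and over $y'\in A$
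against $Q$, gives $p(x,y)\,Q(A)\le e^4$. Since $\pi(\X\times A)=Q(A)$,
each cell contributes at most $e^4$ to $\pi(p)=(P\otimes Q)(p^2)$.
\end{proof}

\section{Proofs of the slow rates}\label{sec:slow}

\subsection{Values}\label{subsec:values}

\begin{lemma}[One sample]\label{lem:one}
Let $P,Q$ be finitely supported, and let $\hat P$ be the empirical measure
of $n$ iid draws from $P$. Then
$$
0\le\E[S(\hat P,Q)]-S(P,Q)\le e^2\sqrt{N/n}.
$$
\end{lemma}

We deduce the theorem from this lemma, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:values}]
By Lemma~\ref{lem:repair}, $S(\hat\mu,\hat\nu)$ is a continuous function of
the $2n$ sample points, and changing one point changes it by at most $2/n$.
Efron--Stein bounds its variance by $2/n$.

If $\mu$ and $\nu$ are finitely supported, apply Lemma~\ref{lem:one} to
replace $\mu$ by $\hat\mu$. Then condition on $\hat\mu$ and apply it again,
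with the two sides exchanged, to replace $\nu$ by $\hat\nu$. This gives
$0\le\beta\le2e^2\sqrt{N/n}$.

In general, let $\phi_k$ round each point of $\X$ to the nearest of the
first $k$ terms of a dense sequence in $\X$, breaking ties by index. Define
$\psi_k$ likewise on $\Y$. Rounding both the measures and the samples puts
us in the finite case. By Lemma~\ref{lem:repair}, it changes each of
$S(\mu,\nu)$ and $\E[S(\hat\mu,\hat\nu)]$ by at most
$$
\E\big[2\land L\|x_1-\phi_k(x_1)\|\big]
+\E\big[2\land L\|y_1-\psi_k(y_1)\|\big],
$$
which tends to $0$ by dominated convergence. So the bounds on $\beta$ hold
for all $\mu,\nu$. The last claim follows because $2e^2+\sqrt2<17$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Take an optimal coupling of $\hat P$ and $Q$ for each of the finitely many
values of $\hat P$. The mean of these couplings is a coupling of $P$ and
$Q$. By joint convexity, its objective is at most $\E[S(\hat P,Q)]$. This
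is the lower bound.

For the upper bound, let $\pi=p\cdot(P\otimes Q)$ be optimal and put
$$
\gamma:=p\cdot(\hat P\otimes Q),\qquad r(y):=\hat P(p(\cdot,y)).
$$
Then $\gamma$ couples $\hat P$ and $Q':=r\cdot Q$. Its mutual information
is $\gamma(\log p)-\KL{Q'}{Q}\le\gamma(\log p)$. By
Lemma~\ref{lem:repair},
$$
S(\hat P,Q)\le S(\hat P,Q')+\|Q'-Q\|_1
\le\gamma(c+\eps\log p)+Q(|r-1|).
$$
Since $\E[\gamma]=\pi$, the first term on the right has mean $S(P,Q)$.
Each $r(y)$ is an average of $n$ iid variables with mean $1$, so
Cauchy--Schwarz and Lemma~\ref{lem:swap} give
\[
\E\big[Q(|r-1|)\big]\le\sqrt{(P\otimes Q)(p^2)/n}\le e^2\sqrt{N/n}.
\qedhere
\]
\end{proof}

This completes the proof of MID scaling for values.

\subsection{Maps and densities}

From here on we use the potentials of section~\ref{subsec:potentials}. Put
$m:=\hat\mu\otimes\hat\nu$ and
$$
u:=\hat f-f,\qquad v:=\hat g-g,\qquad
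h(x,y):=u(x)+v(y)=\eps\log\frac{\hat p(x,y)}{p(x,y)}.
$$
Thus $|u|\le6$ and $|v|\le4$. The measures $\hat p\cdot m$ and $m$ have the
same marginals, so
$m(\hat ph)=m(h)=S(\hat\mu,\hat\nu)-\hat\mu(f)-\hat\nu(g)$. Since
$\E[m]=\mu\otimes\nu$, we obtain
\begin{equation}\label{eq:means}
\E[m(\hat ph)]=\beta,\qquad \E[m(\hat p-p)]=0.
\end{equation}
Define $a(x):=\hat\nu(p(x,\cdot))$ and $b(y):=\hat\mu(p(\cdot,y))$. These
are iid averages with mean $1$, so
\begin{equation}\label{eq:ab}
\E\big[\|a-1\|^2_{L^2(\mu)}\big]+\E\big[\|b-1\|^2_{L^2(\nu)}\big]
\le2(\mu\otimes\nu)(p^2)/n.
\end{equation}
Because the two samples are independent, the left side is unchanged if the
norms are taken in $L^2(\hat\mu)$ and $L^2(\hat\nu)$. Finally,
integrating~\eqref{eq:harnack} over a cell $A\ni y$ of diameter at most
$2\eps/L$ gives $p(x,y)\nu(A)\le e^4$, and similarly in the other variable.
Summing over cells as in Lemma~\ref{lem:swap} gives
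$(\mu\otimes\nu)(p^2)\le e^4N$.

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
The two left sides are at most $2$ and $R^2$, so we may assume that
$N\le n$. For $s,t>0$,
$$
s\log(s/t)\ge2s\big(1-\sqrt{t/s}\big)=(\sqrt s-\sqrt t)^2+s-t.
$$
With~\eqref{eq:means}, this gives
$\E[m((\sqrt{\hat p}-\sqrt p)^2)]\le\beta/\eps$. Now fix $x$. Using
$(s-t)_+\le2\sqrt s\,|\sqrt s-\sqrt t|$ and Cauchy--Schwarz,
$$
D(x):=\hat\nu(|\hat p-p|)=2\hat\nu\big((\hat p-p)_+\big)+a(x)-1
\le4\,\hat\nu\big((\sqrt{\hat p}-\sqrt p)^2\big)^{1/2}+|a(x)-1|.
$$
By Theorem~\ref{thm:values} and~\eqref{eq:ab},
$$
\E[\hat\mu(D^2)]\lesssim\beta/\eps+N/n\lesssim(1+\eps^{-1})\sqrt{N/n}.
$$
The density bound follows, since $\|\hat p-p\|_{L^1(m)}=\hat\mu(D)$. For
the map, fix $y_0\in\Y$ and write
$$
\hat T(x)-T(x)=\int(y-y_0)(\hat p-p)(x,y)\,d\hat\nu(y)
+\int(y-y_0)\,p(x,y)\,d(\hat\nu-\nu)(y).
$$
The first term has norm at most $RD(x)$. The second is a centered iid
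average, whose expected squared $L^2(\hat\mu)$ norm is at most
$R^2(\mu\otimes\nu)(p^2)/n\lesssim R^2N/n$.
\end{proof}

\section{Proof of the fast rates}\label{sec:fast}

We now prove Theorem~\ref{thm:fast}. The errors $u,v$ solve a linear
system with right side $(1-a,1-b)$, and we bound its solution by chaining
along a net. Put $\delta:=\eps/L$ and
$$
\Delta:=\|u\|_{L^2(\hat\mu)}+\|v\|_{L^2(\hat\nu)},\qquad
\eta:=\|1-a\|_{L^2(\hat\mu)}+\|1-b\|_{L^2(\hat\nu)}.
$$
Integrating~\eqref{eq:harnack} over $y'\in B(y,\delta)$ gives $p\le e^2M$.
Hence the right side of~\eqref{eq:ab} is $\lesssim M/n$, and
$\E[\eta^2]\lesssim M/n$.

\subsection{A net and a linear system}

Let $z_1,\dots,z_K$ be a maximal subset of $\Y$ with pairwise distances at
least $2\delta$. The balls $B_k:=B(z_k,\delta)$ are disjoint, so $K\le M$.
The open balls $B(z_k,2\delta)$ cover the connected set $\Y$. Hence the
graph that joins $k$ and $l$ when $\|z_k-z_l\|<4\delta$ is connected.

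Let $\mathcal E$ be the event that $\hat\nu(B_k)\ge1/(2M)$ for every $k$.
By Chebyshev's inequality,
$$
\mathbb P[\mathcal E^c]\le\sum_{k=1}^K\frac4{n\,\nu(B_k)}\le\frac{4M^2}n.
$$
Since $u$ and $v$ are bounded, $\mathcal E^c$ contributes
$\lesssim M^2/n$ to~\eqref{eq:fast_emp} and~\eqref{eq:fast_pop}. Each
$y\in\Y$ is within $3\delta$ of all points of some $B_k$.
So~\eqref{eq:harnack} and~\eqref{eq:schrodinger} give
$\hat p\le2e^6M$ everywhere on the event $\mathcal E$.

Define $w:=\eps^{-1}\hat p\int_0^1e^{-th/\eps}\,dt$, so that
$wh=\hat p-p$. Then
\begin{equation}\label{eq:w}
\frac{\hat p}{10+\eps}\le w\le\frac{p\lor\hat p}{\eps},
\end{equation}
where the lower bound uses $h\le10$ and $1-e^{-s}\ge s/(1+s)$ for $s\ge0$.
By~\eqref{eq:schrodinger}, for all $x\in\X$ and $y\in\Y$,
\begin{equation}\label{eq:linear}
\hat\nu\big((wh)(x,\cdot)\big)=1-a(x),\qquad
\hat\mu\big((wh)(\cdot,y)\big)=1-b(y).
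\end{equation}
Put $H^2:=m(\hat ph^2)$. Testing~\eqref{eq:linear} against $u$ and $v$
gives
\begin{equation}\label{eq:energy}
\frac{H^2}{10+\eps}\le m(wh^2)
=\hat\mu\big((1-a)u\big)+\hat\nu\big((1-b)v\big)\le\eta\Delta.
\end{equation}

\subsection{Empirical norms and the bias}

Let $\sigma(y)$ be the $L^2$ norm of $h(\cdot,y)$ under the probability
measure $\hat p(\cdot,y)\cdot\hat\mu$, so that $\hat\nu(\sigma^2)=H^2$. We
have $v(y)-v(y')=h(x,y)-h(x,y')$ for every $x$. Taking this $L^2$ norm and
using~\eqref{eq:harnack} for $\hat p$,
\begin{equation}\label{eq:step}
|v(y)-v(y')|\le\sigma(y)+e^6\sigma(y')
\qquad\text{whenever }\|y-y'\|\le6\delta.
\end{equation}

Work on $\mathcal E$, and let $y_k^*$ minimize $\sigma$ among the sample
points in $B_k$. Since the balls are disjoint,
$$
\sum_{k=1}^K\sigma(y_k^*)\le2M\hat\nu(\sigma)\le2MH.
$$
From any $y\in\Y$, step to some $y_k^*$ within distance $3\delta$, and then
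follow a simple path in the graph to $y_1^*$. Every step has length at most
$6\delta$, so~\eqref{eq:step} gives
$|v(y)-v(y_1^*)|\lesssim\sigma(y)+MH$. Therefore
$\|v-\hat\nu(v)\|_{L^2(\hat\nu)}\lesssim MH$.

Our normalization gives $\hat\nu(v)=-\hat\nu(g)$. The triangle inequality
in $L^2(\hat p\cdot m)$ gives
$\|u\|_{L^2(\hat\mu)}\le H+\|v\|_{L^2(\hat\nu)}$. Together
with~\eqref{eq:energy}, these yield
$$
\Delta^2\lesssim M^2H^2+\hat\nu(g)^2
\lesssim(1+\eps)M^2\eta\Delta+\hat\nu(g)^2.
$$
Hence $\Delta^2\lesssim(1+\eps)^2M^4\eta^2+\hat\nu(g)^2$ on $\mathcal E$.
Since $\E[\eta^2]\lesssim M/n$ and $\E[\hat\nu(g)^2]\le4/n$, this
proves~\eqref{eq:fast_emp}.

For the bias, $\log t\le t-1$ gives
$\hat ph=wh^2+ph\le wh^2+\eps(\hat p-p)$. By~\eqref{eq:means}
and~\eqref{eq:energy}, we get $\beta\le\E[\eta\Delta]$. Cauchy--Schwarz
and~\eqref{eq:fast_emp} now give~\eqref{eq:fast_bias}.

\subsection{Population norms}

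Fix any $x\in\X$. The first equation in~\eqref{eq:linear} reads
$u(x)\,\hat\nu(w)=1-a(x)-\hat\nu(wv)$. By~\eqref{eq:w}, we have
$\hat\nu(w)\ge1/(10+\eps)$, and $w\lesssim M/\eps$ on $\mathcal E$. So on
$\mathcal E$, Cauchy--Schwarz gives
$$
u(x)^2\le\frac{2(1-a(x))^2}{\hat\nu(w)^2}+\frac{2\hat\nu(wv^2)}{\hat\nu(w)}
\lesssim(1+\eps)^2(1-a(x))^2+\frac{(1+\eps)M}{\eps}\,\Delta^2.
$$
The second equation gives the same bound for $v(y)^2$, with $b(y)$ in place
of $a(x)$. Integrate these bounds against $\mu$ and $\nu$ and take
expectations. Then~\eqref{eq:ab} and~\eqref{eq:fast_emp}
give~\eqref{eq:fast_pop}, which completes the proof of
Theorem~\ref{thm:fast}.\qed

\begin{thebibliography}{CCGT23}

\bibitem[AWR17]{AWR}
J.~Altschuler, J.~Weed, and P.~Rigollet.
Near-linear time approximation algorithms for optimal transport via
Sinkhorn iteration.
\emph{Advances in Neural Information Processing Systems}, 2017.

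\bibitem[Bel26]{Bel}
D.~Belomestny.
Uniform statistical convergence of empirical Sinkhorn potentials with
exponential and polynomial dependence on the regularization parameter.
arXiv:2608.29152, 2026.

\bibitem[BGN22]{BGN}
E.~Bernton, P.~Ghosal, and M.~Nutz.
Entropic optimal transport: geometry and large deviations.
\emph{Duke Math. J.}, 171, 2022.

\bibitem[BLM13]{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[CCGT23]{CCGT}
A.~Chiarini, G.~Conforti, G.~Greco, and L.~Tamanini.
Gradient estimates for the Schr\"odinger potentials: convergence to the
Brenier map and quantitative stability.
\emph{Comm. Partial Differential Equations}, 48, 2023.

\bibitem[dBL19]{dBL}
E.~del Barrio and J.-M.~Loubes.
Central limit theorems for empirical transportation cost in general
dimension. \emph{Ann. Probab.}, 47, 2019.

\bibitem[DMG20]{DMG}
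S.~Di~Marino and A.~Gerolin.
An optimal transport approach for the Schr\"odinger bridge problem and
convergence of Sinkhorn algorithm. \emph{J. Sci. Comput.}, 85, 2020.

\bibitem[EN22]{EN}
S.~Eckstein and M.~Nutz.
Quantitative stability of regularized optimal transport and convergence of
Sinkhorn's algorithm. \emph{SIAM J. Math. Anal.}, 54, 2022.

\bibitem[GCB+19]{GCB}
A.~Genevay, L.~Chizat, F.~Bach, M.~Cuturi, and G.~Peyr\'e.
Sample complexity of Sinkhorn divergences.
\emph{International Conference on Artificial Intelligence and Statistics},
2019.

\bibitem[GH24]{GH}
M.~Groppe and S.~Hundrieser.
Lower complexity adaptation for empirical entropic optimal transport.
\emph{J. Mach. Learn. Res.}, 25(344):1--55, 2024.

\bibitem[GNS26]{GNS}
A.~Gonz\'alez-Sanz, M.~Nutz, and A.~J.~Stromme.
Finite-sample bounds for regularized optimal transport.
arXiv:2606.25947, 2026.

\bibitem[HW25]{HW}
R.~Han and J.~Wiesel.
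Sample complexity for divergence regularized optimal transport with radial
cost. arXiv:2510.05685, 2025.

\bibitem[MNW19]{MNW}
G.~Mena and J.~Niles-Weed.
Statistical bounds for entropic optimal transport: sample complexity and
the central limit theorem.
\emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem[PW25]{PW}
Y.~Polyanskiy and Y.~Wu.
\emph{Information Theory: From Coding to Learning}.
Cambridge University Press, 2025.

\bibitem[RS25]{RS}
P.~Rigollet and A.~J.~Stromme.
On the sample complexity of entropic optimal transport.
\emph{Ann. Statist.}, 53(1):61--90, 2025.

\bibitem[SLY15]{SLY}
N.~Saldi, T.~Linder, and S.~Y\"uksel.
Output constrained lossy source coding with limited common randomness.
\emph{IEEE Trans. Inform. Theory}, 61, 2015.

\bibitem[Str23]{Str}
A.~J.~Stromme.
Minimum intrinsic dimension scaling for entropic optimal transport.
arXiv:2306.03398, 2023.

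\bibitem[Wyn75]{Wyn}
A.~D.~Wyner.
The common information of two dependent random variables.
\emph{IEEE Trans. Inform. Theory}, 21, 1975.

\end{thebibliography}
\end{document}
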